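\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\uU}{\underline{U}}

\begin{document}

\title{Forced waves in a time-periodic shifting environment:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $u_t=u_{xx}+ug(t,x-ct,u)$ on the line, where the growth rate $g$ is periodic in time, favorable far to the left and hostile far to the right. Fang, Peng and Zhao proved that a forced KPP wave exists exactly when $c$ is less than the KPP speed $c^*$, and that it is unique. We give a short proof of this theorem. Uniqueness and nonexistence are two immediate cases of one comparison lemma, and one sub-solution gives existence for all $c<c^*$. The same tools also shorten the proofs of their results on long time behavior and on pulse waves. For pulse waves, no assumption is needed on the rate at which $g$ converges at $-\infty$.
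\end{abstract}

\section{Introduction}

We study the problem
\begin{equation}\label{main}
\begin{cases}
u_t=u_{xx}+ug(t,x-ct,u), & t>0,\ x\in\R,\\
u(0,\cdot)=\phi,
\end{cases}
\end{equation}
with $\phi$ bounded, continuous and nonnegative. It describes a population whose habitat changes with the seasons and drifts at a speed $c\in\R$. Write $g_\pm(t,u):=g(t,\pm\infty,u)$ and $\av{a}:=\frac1T\int_0^Ta(t)\,dt$. Our hypotheses are those of Fang, Peng and Zhao \cite{FPZ}:
\begin{enumerate}
\item[(G1)] $g$ is of class $C^1$ on $\R^2\times\R_+$ and has period $T>0$ in $t$;
\item[(G2)] $g$ is non-increasing in each of $x$ and $u$, and the limit $g_-$ exists and decreases strictly in $u$;
\item[(G3)] $\av{g_-(\cdot,0)}>0$, and $g_-(\cdot,M)\le0$ for some constant $M>0$;
\item[(G4)] the limit $g_+$ exists and $\av{g_+(\cdot,0)}<0$.
\end{enumerate}
As in \cite{FPZ}, it is understood that $g_-$ is continuous, so that the limiting equation
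\begin{equation}\label{ode}
\beta'=\beta g_-(t,\beta)
\end{equation}
makes classical sense. This equation has exactly one positive $T$-periodic solution $\alpha$, and $\beta(t)-\alpha(t)\to0$ as $t\to\infty$ for every positive solution $\beta$.\footnote{This is standard; see \cite[Theorem 5.2.1]{Z}. By (G2), the period map strictly decreases the distance $|\ln\beta_1-\ln\beta_2|$. By (G3), it moves small values up and does not move $M$ up.} The critical speed is
\[
c^*:=2\sqrt{\av{g_-(\cdot,0)}}.
\]

We first recall some earlier work. Moving habitats were modeled by Potapov and Lewis \cite{PL} and by Berestycki, Diekmann, Nagelkerke and Zegeling \cite{BDNZ}. Berestycki and Rossi \cite{BR} treated habitats that are hostile at infinity, including time-periodic ones. For autonomous habitats that are favorable on a half-line, spreading was studied in \cite{LBSF}, and forced waves in \cite{BF,FLW,HZ,WZ}. The recent paper \cite{TWW} concerns critical waves in slowly converging autonomous habitats.

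The time-periodic problem \eqref{main} was analyzed in \cite{FPZ}, which is the work closest to ours. Yi and Zhao \cite{YZ} developed an abstract theory of steady states and spreading for monotone systems without translation invariance. Extensions of \eqref{main} to chemotaxis appear in \cite{V,XZ}; in \cite{V} the scalar wave is obtained by quoting \cite{FPZ}.

In the moving frame, $w(t,x):=u(t,x+ct)$ solves
\begin{equation}\label{mov}
\Lc w:=w_t-w_{xx}-cw_x=wg(t,x,w).
\end{equation}
Let $U$ be a positive solution of \eqref{mov} on $\R^2$ that is $T$-periodic in $t$. It is called a \emph{forced KPP wave} if
\[
U(t,-\infty)=\alpha(t),\qquad U(t,+\infty)=0,
\]
and a \emph{forced pulse wave} if $U(t,\pm\infty)=0$. The limits are required to be uniform in $t$.

The main theorem is the following, which is \cite[Theorem 1.1]{FPZ}.

\begin{theorem}\label{T1}
There is exactly one forced KPP wave if $c<c^*$, and there is none if $c\ge c^*$.
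\end{theorem}

We also prove the other two theorems of \cite{FPZ}. The first concerns pulses.

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(i)] For $c>-c^*$, no forced pulse wave exists.
\item[(ii)] For $c\le-c^*$, there are uncountably many forced pulse waves.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.2]{FPZ}, part (ii) requires that $g(t,x,0)$ approach $g_-(t,0)$ at a sufficiently fast algebraic rate. We do not need this.

The last theorem concerns the Cauchy problem. It involves the tail conditions
\[
\text{(L)}\quad\int_\R e^{-c^*x/2}\phi(x)\,dx<\infty,\qquad\qquad
\text{(R)}\quad\int_\R e^{c^*x/2}\phi(x)\,dx<\infty .
\]

\begin{theorem}\label{T3}
Let $u$ solve \eqref{main} with $\phi\not\equiv0$, and let $0<\mu<c^*$ and $0<\gamma<2/c^*$. The following hold as $t\to\infty$.
\begin{enumerate}
\item[(i)] If $c\le-c^*$ and {\rm(L)} holds, then $\sup_{x\in\R}u(t,x)\to0$.
\item[(ii)] If $c\ge c^*$, then $\sup_{|x|\le\mu t}|u(t,x)-\alpha(t)|\to0$. If {\rm(L)} and {\rm(R)} also hold, then
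\[
\sup_{|x|\ge c^*t-\gamma\ln t}u(t,x)\to0.
\]
\item[(iii)] If $|c|<c^*$ and $U$ is the forced KPP wave, then
\begin{equation}\label{a}
\sup_{x\ge-\mu t}|u(t,x)-U(t,x-ct)|\to0.
\end{equation}
Under {\rm(L)} we also have
\begin{equation}\label{b}
\sup_{x\le-c^*t+\gamma\ln t}u(t,x)\to0.
\end{equation}
Suppose instead that $\liminf_{x\to-\infty}\phi(x)>0$ and that, for some $\delta_0>0$,
\begin{equation}\label{gu}
g_u(t,x,u)\le-\delta_0\quad\text{whenever }0\le u\le\delta_0+\max\alpha .
\end{equation}
Then, for some $\sigma>0$,
\begin{equation}\label{c}
e^{\sigma t}\sup_{x\in\R}|u(t,x)-U(t,x-ct)|\to0.
\end{equation}
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.3]{FPZ} with one correction. There the second limit in (ii) is stated without (L) and (R), although its proof uses both. As stated it fails for $\phi\equiv1$; see Remark \ref{R1}.

The proof of Theorem \ref{T1} rests on two observations. First, the hostile end imposes no boundary condition: a bounded periodic solution lies below a positive periodic super-solution as soon as it does so asymptotically at the left end. Comparison with a second wave gives uniqueness, and comparison with small multiples of an exponential gives nonexistence. This replaces two separate arguments in \cite{FPZ}: a sharp decay estimate followed by sliding, and a perturbed sliding argument with three cases for the contact points. Second, a non-increasing sub-solution remains one when $c$ is lowered. So a single construction replaces the two used in \cite{FPZ}. We quote no result on forced waves, spreading speeds or generalized eigenvalues.

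The ingredients are classical, and our contribution is their arrangement. Lowering a multiple of one solution until it touches another is the usual uniqueness argument for sublinear equations, used for forced waves in \cite{BR,FPZ}. Sub-solutions with a plateau go back to Aronson and Weinberger \cite{AW}. The exponential super-solution, the iteration of the period map and the form of the barrier in Lemma \ref{exp} follow \cite{FPZ}. Normalizing solutions of truncated problems at a point, as in Lemma \ref{pulse}, is a standard way to construct fronts \cite{BN}. The use of the Dirichlet heat kernel in Lemma \ref{log} comes from the study of the logarithmic delay \cite{B,HNRR}.

Section 2 contains the comparison lemma, and Section 3 completes the proof of Theorem \ref{T1}. Sections 4 and 5 prove Theorems \ref{T2} and \ref{T3}.

\section{Preliminaries}

Unless stated otherwise, solutions, sub-solutions and super-solutions refer to \eqref{mov} and are nonnegative. Periodic means $T$-periodic in $t$. Sub-solutions may be merely locally Lipschitz, with the inequality holding in the sense of distributions.

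From linear parabolic theory \cite{L} we use interior and boundary estimates, Harnack's inequality, and the strong and weak maximum principles. The weak one is used on the line or on a half-line, in this form: if $z$ grows at most exponentially in $x$, $z\le0$ on the parabolic boundary, and $\Lc z\le bz$ wherever $z>0$, with $b$ bounded above, then $z\le0$. By (G2),
\begin{equation}\label{one}
ug(t,x,u)-vg(t,x,v)\le (u-v)\,g(t,x,0)\le(u-v)\,g_-(t,0)\qquad(u\ge v\ge0).
\end{equation}
Hence the comparison principle holds for bounded sub- and super-solutions. Constants $K\ge M$ are super-solutions, so \eqref{mov} has a unique bounded solution $w(t,x;\phi)$ with initial value $\phi$. We record two standard consequences.
\begin{enumerate}
\item[(P1)] If $v$ is a super-solution, so are $kv$ for $k\ge1$ and $v(t,x+y)$ for $y\le0$. If $v$ is a solution, then $kv$ is a sub-solution for $0<k\le1$. In particular, $w(t,\cdot\,;\phi)$ is non-increasing whenever $\phi$ is.
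\item[(P2)] If $v$ is a bounded sub-solution with $v(T,\cdot)\ge v(0,\cdot)$, then $w(t+nT,x;v(0,\cdot))$ is non-decreasing in $n$. By interior estimates it converges locally uniformly to a periodic solution. For a constant initial value $K\ge M$ the sequence is non-increasing and converges in the same way.
\end{enumerate}

For a continuous periodic function $a$, the function
\[
p_a(t):=\exp\int_0^t\big(a(s)-\av a\big)\,ds
\]
is positive and periodic, and
\begin{equation}\label{expo}
\Lc\big(p_ae^{-\lambda x}\big)=\big(a-\av a-\lambda^2+c\lambda\big)\,p_ae^{-\lambda x}\qquad(\lambda\in\R).
\end{equation}
By (G4) and monotone convergence, every large $R$ satisfies
\begin{equation}\label{R}
\kappa:=-\av{g(\cdot,R,0)}>0.
\end{equation}
We fix such an $R$ and put $p:=p_{g_-(\cdot,0)}$ and $q:=p_{g(\cdot,R,0)}$.

\begin{lemma}\label{comp}
{\sc(Comparison)} Let $-\infty\le x_0<\infty$. In $\{x>x_0\}$, let $V$ be a bounded periodic solution and $W$ a positive periodic classical super-solution. If
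\begin{equation}\label{left}
\limsup_{x\downarrow x_0}\ \max_t\frac{V(t,x)}{W(t,x)}\le1,
\end{equation}
then $V\le W$ in $\{x>x_0\}$.
\end{lemma}

\begin{proof}
We may take $R>x_0$ in \eqref{R}. Let $k$ be the least number in $[1,\infty)$ such that $z:=V-kW\le0$ for $x_0<x\le R$. It exists by \eqref{left}. At points where $x>R$ and $z>0$, (P1) and \eqref{one} give $\Lc z\le g(t,R,0)z$. The weak maximum principle therefore yields
\[
z(t,x)\le\|V\|_\infty\exp\int_0^tg(s,R,0)\,ds\qquad(t\ge0,\ x\ge R).
\]
The right side tends to $0$ as $t\to\infty$ and $z$ is periodic. So $z\le0$ in all of $\{x>x_0\}$.

Suppose that $k>1$. By \eqref{left} and the minimality of $k$, the function $z$ vanishes at some point with $x_0<x\le R$. The strong maximum principle and periodicity give $V\equiv kW$, which contradicts \eqref{left}. Hence $k=1$.
\end{proof}

\begin{lemma}\label{ends}
Let $V\not\equiv0$ be a bounded periodic solution on $\R^2$. Then $V>0$ and $V(t,+\infty)=0$ uniformly in $t$. If $V$ is non-increasing in $x$, then it is a forced KPP wave.
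\end{lemma}

\begin{proof}
Positivity follows from the strong maximum principle. By \eqref{expo} and \eqref{R}, for small $\lambda>0$ all positive multiples of $qe^{-\lambda x}$ are super-solutions in $\{x>R\}$. Lemma \ref{comp} then gives $V\le Cqe^{-\lambda x}$ there.

If $V$ is non-increasing, then $V(t,x-n)$ increases to a positive periodic function $\omega(t)$. The convergence is locally uniform by interior estimates, and $g(t,x-n,u)\to g_-(t,u)$ locally uniformly by Dini's theorem. Thus $\omega$ solves \eqref{ode}, and so $\omega=\alpha$.
\end{proof}

\section{Forced KPP type waves}

Theorem \ref{T1} is the conjunction of the next three lemmas.

\begin{lemma}\label{non}
{\sc(Nonexistence)} If $c\ge c^*$, then $0$ is the only bounded periodic solution.
\end{lemma}

\begin{proof}
By \eqref{expo}, the function
\begin{equation}\label{W0}
W_0(t,x):=p(t)e^{-cx/2}
\end{equation}
satisfies $\Lc W_0\ge g_-(t,0)W_0$ whenever $|c|\ge c^*$. Its positive multiples are then super-solutions. For $c\ge c^*$ they tend to $\infty$ as $x\to-\infty$. So Lemma \ref{comp} gives $V\le\varepsilon W_0$ for every bounded periodic solution $V$ and every $\varepsilon>0$.
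\end{proof}

\begin{lemma}\label{uni}
{\sc(Uniqueness)} Any two forced KPP waves coincide.
\end{lemma}

\begin{proof}
Their ratio tends to $1$ as $x\to-\infty$. By Lemma \ref{comp}, each lies below the other.
\end{proof}

\begin{lemma}\label{exi}
{\sc(Existence)} If $c<c^*$, there is a forced KPP wave $U$, and it is non-increasing in $x$.
\end{lemma}

\begin{proof}
Fix $\nu$ with $\max\{c,0\}<\nu<c^*$. As $A\to\infty$, the function $a(t):=g(t,-A,1/A)$ increases to $g_-(t,0)$. Hence $\rho:=\av a>\nu^2/4$ for every large $A$. The solution of
\[
\psi''+\nu\psi'+\rho\psi=0,\qquad\psi(0)=1,\quad\psi'(0)=0
\]
then oscillates. It decreases up to its first positive zero $\ell$, because $(e^{\nu x}\psi')'=-\rho e^{\nu x}\psi$. Redefine $\psi$ to be $1$ for $x<0$ and $0$ for $x>\ell$. Its only corner, at $\ell$, is convex, so
\begin{equation}\label{psi}
\psi'\le0,\qquad\psi''+\nu\psi'+\rho\psi\ge0\qquad\text{on }\R.
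\end{equation}
For $\delta>0$ with $\delta\max p_a\le1/A$, set
\begin{equation}\label{sub}
\uU(t,x):=\delta p_a(t)\,\psi(x+A+\ell).
\end{equation}
On the support of $\uU$ we have $x\le-A$ and $\uU\le1/A$, and so $g(t,x,\uU)\ge a(t)$. Since $c\le\nu$, \eqref{psi} gives
\[
\Lc\uU=\delta p_a\big[(a-\rho)\psi-\psi''-c\psi'\big]\le a\uU\le\uU g(t,x,\uU).
\]
Thus $\uU$ is a periodic sub-solution, non-increasing in $x$. By (P1) and (P2), the sequence $w(t+nT,x;\uU(0,\cdot))$ converges to a bounded periodic solution $U\ge\uU$ that is non-increasing in $x$. By Lemma \ref{ends}, $U$ is a forced KPP wave.
\end{proof}

From now on $U$ denotes this wave. Its monotonicity gives $U\le\alpha$.

\section{Forced pulse waves}

The two lemmas of this section give the two parts of Theorem \ref{T2}.

\begin{lemma}\label{nopulse}
{\sc(Nonexistence)} If $c>-c^*$, there is no forced pulse wave.
\end{lemma}

\begin{proof}
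By Lemma \ref{non} we may assume $|c|<c^*$. Take $|c|<\nu<c^*$ in the construction of $\uU$. We give $\uU$ a left flank that recedes: with $\xi:=x+A+\ell$, set
\begin{equation}\label{Z}
Z(t,x):=\delta p_a(t)\,\psi(\xi)\,\psi\big(-\xi-(c+\nu)t\big)\qquad(t\ge0).
\end{equation}
For $\xi>-(c+\nu)t$ we have $Z=\uU$. For $\xi<0$ we have $\psi(\xi)=1$, and \eqref{psi} gives
\[
\Lc Z=\delta p_a\big[(a-\rho)\psi-\psi''-\nu\psi'\big]\le aZ\le Zg(t,x,Z).
\]
These two open regions cover $\{t>0\}$, so $Z$ is a sub-solution. It has compact support at each time, and $Z(t+nT,x)$ increases to $\uU(t,x)$ as $n\to\infty$.

Let $V$ be a positive bounded periodic solution. For small $\delta$ we have $V(0,\cdot)\ge Z(0,\cdot)$, hence $V\ge Z$. By periodicity $V\ge\uU$, so $V$ does not vanish at $-\infty$.
\end{proof}

\begin{lemma}\label{pulse}
{\sc(Existence)} If $c\le-c^*$, then for each $s\in(0,U(0,0))$ there is a forced pulse wave $V$ with $V(0,0)=s$.
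\end{lemma}

\begin{proof}
Let $n\ge1$ and $0<\theta\le1$. Solve \eqref{mov} in $\{x>-n\}$ with the initial and boundary values of the sub-solution $\theta U$. As in (P2), the solution increases from period to period. Its limit is a periodic solution $V_{n,\theta}$, continuous up to $x=-n$, with
\[
\theta U\le V_{n,\theta}\le U,\qquad V_{n,\theta}(t,-n)=\theta U(t,-n).
\]
Lemma \ref{comp} with $x_0=-n$ gives
\[
V_{n,\theta}\le V_{n,\theta'}\le\frac{\theta'}{\theta}V_{n,\theta}\quad(\theta\le\theta'),\qquad\qquad V_{n,\theta}\le\theta C_nW_0,
\]
where $W_0$ is as in \eqref{W0} and $C_n:=\max_tU(t,-n)/W_0(t,-n)$. So $V_{n,\theta}(0,0)$ is continuous in $\theta$, tends to $0$ as $\theta\to0$, and equals $U(0,0)$ at $\theta=1$. Choose $\theta_n$ with $V_{n,\theta_n}(0,0)=s$. A subsequence of $V_{n,\theta_n}$ converges locally uniformly to a periodic solution $V\le U$ on $\R^2$ with $V(0,0)=s$. By Lemma \ref{ends}, $V>0$ and $V(t,+\infty)=0$.

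Suppose that $\max_tV(t,x_j)$ stays bounded away from $0$ along some sequence $x_j\to-\infty$. The coefficient $g(t,x,V)$ is bounded for $x\le0$, so Harnack's inequality and periodicity give $\max_tV(t,x)\le C\min_tV(t,x)$ for all $x\le-1$. Hence there is $\eta\in(0,1)$ with $V(\cdot,x_j)\ge\eta U(\cdot,x_j)$ for all $j$. Lemma \ref{comp}, applied in $\{x>x_j\}$ to $U$ and the super-solution $V/\eta$, shows that $V\ge\eta U$ on $\R^2$.

Now apply (P2) to the non-increasing sub-solution $\eta U$. The limit is a non-increasing periodic solution between $\eta U$ and $V$. By Lemmas \ref{ends} and \ref{uni} it equals $U$, which contradicts $s<U(0,0)$. Therefore $V(t,-\infty)=0$ uniformly in $t$.
\end{proof}

\section{Propagation dynamics}

Let $u$ solve \eqref{main} and let $w(t,x)=u(t,x+ct)$. Let $\beta$ solve \eqref{ode} with $\beta(0)=K_0:=\max\{M,\|\phi\|_\infty\}$. Since $\beta$ is a super-solution,
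\begin{equation}\label{up}
w(t,x)\le\beta(t)=\alpha(t)+o(1)\qquad\text{as }t\to\infty.
\end{equation}

\begin{lemma}\label{front}
Let $c<c^*$. Then $w\le U+o(1)$ as $t\to\infty$, uniformly in $x$. If $\liminf_{x\to-\infty}\phi(x)>0$, then $\|w(t,\cdot)-U(t,\cdot)\|_\infty\to0$.
\end{lemma}

\begin{proof}
Take $\delta$ in \eqref{sub} so small that $\uU\le K_0$. Let $v$ be the solution with initial value either $K_0$ or $\uU(0,\cdot)$. By (P1) and (P2), $v$ is non-increasing in $x$, and $v(t+nT,x)$ converges locally uniformly to a non-increasing periodic solution above $\uU$. By Lemmas \ref{ends} and \ref{uni} this limit is $U$. For $K>0$ we have
\[
v(t,-K)\le v(t,x)\le\beta(t)\quad(x\le-K),\qquad 0\le v(t,x)\le v(t,K)\quad(x\ge K).
\]
Consequently
\[
\limsup_{t\to\infty}\|v(t,\cdot)-U(t,\cdot)\|_\infty\le\max_t\big[\alpha(t)-U(t,-K)\big]+\max_tU(t,K),
\]
and the right side tends to $0$ as $K\to\infty$. Both claims now follow by comparison. Indeed $\phi\le K_0$, and in the second case $\phi\ge\uU(0,\cdot)$ for $A$ large and $\delta$ small.
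\end{proof}

\begin{lemma}\label{log}
Let $c\in\R$ and $\gamma<2/c^*$. Under {\rm(R)}, $\sup_{x\ge c^*t-\gamma\ln t}u(t,x)\to0$ as $t\to\infty$. Under {\rm(L)}, \eqref{b} holds.
\end{lemma}

\begin{proof}
We use only that $u$ is bounded and that $u_t\le u_{xx}+g_-(t,0)u$. So by reflection it suffices to treat (R). Put $\lambda:=c^*/2$ and
\[
v(t,y):=e^{\lambda y}u(t,y+c^*t)/p(t).
\]
Then $v_t\le v_{yy}$, $v\le Ke^{\lambda y}$ for some $K$, and $v(0,\cdot)\in L^1(\R)$.

Fix $\tau>1$ and let $d:=\lambda^{-1}\ln\tau$, so that $v(t,-d)\le K/\tau$ for all $t\ge0$. Compare $v-K/\tau$ with the solution of the heat equation in $\{y>-d\}$ that has zero boundary value and initial value $(v(0,\cdot)-K/\tau)^+$. With $G$ the heat kernel, we get for $y\ge-d$
\begin{align*}
v(\tau,y)&\le\frac K\tau+\int_{-d}^\infty\big[G(\tau,s-y)-G(\tau,s+y+2d)\big]v(0,s)\,ds\\
&\le\frac{K+(y+d)\|v(0,\cdot)\|_{L^1}}{\tau},
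\end{align*}
because $2\|\partial_yG(\tau,\cdot)\|_\infty\le1/\tau$. As $e^{-\lambda y}/\tau=e^{-\lambda(y+d)}$, this means that
\[
u(\tau,x)\le C(1+\zeta)e^{-\lambda\zeta}\qquad\text{whenever }\ \zeta:=x-c^*\tau+\frac{2}{c^*}\ln\tau\ge0,
\]
with $C$ independent of $\tau$. For $x\ge c^*\tau-\gamma\ln\tau$ we have $\zeta\ge(2/c^*-\gamma)\ln\tau\to\infty$.
\end{proof}

\begin{lemma}\label{mod}
If $|c|<c^*$, $\phi\not\equiv0$ and $0<\mu<c^*$, then \eqref{a} holds.
\end{lemma}

\begin{proof}
By Lemma \ref{front}, it remains to bound $w-U$ from below for $x\ge-(c+\mu)t$. Take $Z$ as in \eqref{Z}, with $\max\{|c|,\mu\}<\nu<c^*$. Since $w(T,\cdot)>0$, for small $\delta$ we have $w\ge Z$ at $t=T$, and hence for all $t\ge T$.

Let $v$ be the solution with initial value $Z(0,\cdot)$. By (P2), $v(t+nT,x)$ converges locally uniformly to a periodic solution $V\ge\uU$. Lemma \ref{front}, applied to the initial value $V(0,\cdot)$, shows that $V=U$.

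Let $m\ge1$ be an integer and let $-(c+\nu)mT\le y\le0$. Since $\psi$ is non-increasing, \eqref{Z} gives $Z(mT,x+y)\ge Z(0,x)$ for all $x$. By (P1) and comparison,
\begin{equation}\label{shift}
w(t+mT,x+y)\ge v(t,x)\qquad(t\ge0,\ x\in\R).
\end{equation}

Given $\varepsilon>0$, choose $K>0$ with $U(\cdot,-K)\ge\alpha-\varepsilon$ and $U(\cdot,K)\le\varepsilon$. Then choose an integer $N\ge1$ such that $v\ge U-\varepsilon$ for $t\ge NT$ and $|x|\le K$. For large $t$, let $m:=\lfloor t/T\rfloor-N$. We use \eqref{shift} at time $t-mT\ge NT$, first with $y=0$ and then with $x=-K$:
\begin{align*}
w(t,x)&\ge U(t,x)-\varepsilon&&\text{for }|x|\le K,\\
w(t,x)&\ge\alpha(t)-2\varepsilon\ge U(t,x)-2\varepsilon&&\text{for }-K-(c+\nu)mT\le x\le-K.
\end{align*}
For $x\ge K$ we have $w\ge0\ge U-\varepsilon$. Since $\nu>\mu$, these ranges cover $\{x\ge-(c+\mu)t\}$ when $t$ is large.
\end{proof}

\begin{lemma}\label{exp}
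If $c<c^*$, $\liminf_{x\to-\infty}\phi(x)>0$ and \eqref{gu} holds, then \eqref{c} holds for some $\sigma>0$.
\end{lemma}

\begin{proof}
The infimum of $U$ over $\{x\le R\}$ is positive. So by Lemma \ref{front} there is $t_0$ such that, for $t\ge t_0$, we have $w\le\delta_0+\max\alpha$ everywhere and $w\ge U/2$ in $\{x\le R\}$. For these $t$, the difference $h:=w-U$ solves $\Lc h=bh$, where
\[
b:=g(t,x,U)+w\int_0^1g_u(t,x,U+sh)\,ds\le g(t,x,U)-\delta_0w.
\]
We have
\[
(\Lc-b)U\ge\delta_0wU,\qquad(\Lc-b)q=\big(g(t,R,0)+\kappa-b\big)q .
\]
The first expression is nonnegative, and has a positive lower bound in $\{x\le R\}$. The second is bounded below, and is at least $\kappa\min q$ in $\{x\ge R\}$. So for large $K$ the function $\Phi:=KU+q$ satisfies $(\Lc-b)\Phi\ge\kappa\min q$.

Since $\Phi$ is bounded, $(\Lc-b)(e^{-2\sigma t}\Phi)\ge0$ for small $\sigma>0$. Since $\inf\Phi>0$, the weak maximum principle gives $|h|\le Ce^{-2\sigma t}\Phi$ for $t\ge t_0$.
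\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) For $x\le-c^*t+\gamma\ln t$, apply Lemma \ref{log}. For all other $x$ we have $x-ct\ge\gamma\ln t$, so Lemma \ref{front} gives $u(t,x)\le U(t,\gamma\ln t)+o(1)\to0$.

(ii) Choose $c'\in(\mu,c^*)$, and let $\tilde U$ be the forced KPP wave with speed $c'$. By (G2), $u$ is a super-solution of \eqref{main} with $c'$ in place of $c$. So Lemma \ref{mod} gives, uniformly for $|x|\le\mu t$,
\[
u(t,x)\ge\tilde U(t,x-c't)-o(1)=\alpha(t)-o(1).
\]
The matching upper bound is \eqref{up}. The second limit is Lemma \ref{log}.

(iii) The three assertions are Lemmas \ref{mod}, \ref{log} and \ref{exp}.
\end{proof}

\begin{remark}\label{R1}\rm
The second limit in Theorem \ref{T3}(ii) needs a tail condition. If $c\ge c^*$ and $\phi\equiv1$, then $u$ is a super-solution of \eqref{main} with speed $0$. Lemma \ref{front} then gives $\liminf_{t\to\infty}\inf_{x\le0}u(t,x)>0$.

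The boundary at $y=-d$ in Lemma \ref{log} is what yields the whole range $\gamma<2/c^*$. The kernel of the whole line, used in \cite[Lemma 5.2]{FPZ}, decays only like $t^{-1/2}$ and gives the constant $1/c^*$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AW} D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, {\it Adv. Math.}, 30 (1978), 33--76.

\bibitem{BDNZ} H. Berestycki, O. Diekmann, C. J. Nagelkerke and P. A. Zegeling, Can a species keep pace with a shifting climate? {\it Bull. Math. Biol.}, 71 (2009), 399--429.

\bibitem{BF} H. Berestycki and J. Fang, Forced waves of the Fisher--KPP equation in a shifting environment, {\it J. Differential Equations}, 264 (2018), 2157--2183.

\bibitem{BN} H. Berestycki and L. Nirenberg, Travelling fronts in cylinders, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 9 (1992), 497--572.

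\bibitem{BR} H. Berestycki and L. Rossi, Reaction-diffusion equations for population dynamics with forced speed. I. The case of the whole space, {\it Discrete Contin. Dyn. Syst.}, 21 (2008), 41--67.

\bibitem{B} M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, {\it Mem. Amer. Math. Soc.}, 44 (1983).

\bibitem{FLW} J. Fang, Y. Lou and J. Wu, Can pathogen spread keep pace with its host invasion? {\it SIAM J. Appl. Math.}, 76 (2016), 1633--1657.

\bibitem{FPZ} J. Fang, R. Peng and X.-Q. Zhao, Propagation dynamics of a reaction-diffusion equation in a time-periodic shifting environment, {\it J. Math. Pures Appl.}, 147 (2021), 1--28. Statements and numbering are quoted from the April 2020 version, arXiv:2004.08766.

\bibitem{HNRR} F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, A short proof of the logarithmic Bramson correction in Fisher--KPP equations, {\it Netw. Heterog. Media}, 8 (2013), 275--289.

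\bibitem{HZ} H. Hu and X. Zou, Existence of an extinction wave in the Fisher equation with a shifting habitat, {\it Proc. Amer. Math. Soc.}, 145 (2017), 4763--4771.

\bibitem{LBSF} B. Li, S. Bewick, J. Shang and W. F. Fagan, Persistence and spread of a species with a shifting habitat edge, {\it SIAM J. Appl. Math.}, 74 (2014), 1397--1417.

\bibitem{L} G. M. Lieberman, {\it Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{PL} A. B. Potapov and M. A. Lewis, Climate and competition: the effect of moving range boundaries on habitat invasibility, {\it Bull. Math. Biol.}, 66 (2004), 975--1008.

\bibitem{TWW} Z. Tang, L. Wang and S.-L. Wu, Spatial decay and asymptotic stability of forced waves at the critical speed for the Fisher--KPP equation in a shifting environment, arXiv:2610.30820.

\bibitem{V} H.-H. Vo, Time-periodic chemotaxis in shifting environments: propagation and planar forced waves in $\R^N$, arXiv:2610.36627.

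\bibitem{WZ} J.-B. Wang and X.-Q. Zhao, Uniqueness and global stability of forced waves in a shifting environment, {\it Proc. Amer. Math. Soc.}, 147 (2019), 1467--1481.

\bibitem{XZ} S. Xue and X.-Q. Zhao, Propagation dynamics of a parabolic-elliptic chemotaxis model in a time-periodic shifting environment, arXiv:2610.34753.

\bibitem{YZ} T. Yi and X.-Q. Zhao, Propagation dynamics for monotone evolution systems without spatial translation invariance, {\it J. Funct. Anal.}, 279 (2020), 108722.

\bibitem{Z} X.-Q. Zhao, {\it Dynamical Systems in Population Biology}, second edition, Springer, 2017.

\end{thebibliography}
\end{document}
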